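\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}
\usepackage[colorlinks]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\TD}{\mathcal{TD}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
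\numberwithin{equation}{section}

\begin{document}

\title[A short proof of twisted descent to odd GSpin groups]{A short proof of twisted automorphic descent to odd GSpin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yan has extended the twisted automorphic descent of Jiang--Liu--Xu--Zhang to odd $\GSpin$ groups and to isobaric representations of $\GL_{2n}$. We give a short proof of all six parts of Yan's theorem. The local theory is reduced to one orbit on a flag variety, and the global theory to two Fourier expansions along vector groups and a dimension count.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Automorphic descent recovers a cuspidal representation of a classical group from its functorial transfer, as a space of Fourier coefficients of a residual Eisenstein series. The method is due to Ginzburg, Rallis and Soudry \cite{GRS11}, and Hundley and Sayag \cite{HS16} carried it over to $\GSpin$ groups. Its twisted form \cite{JLXZ16,JZ20} adds a representation of a smaller group to the inducing data, and thereby reaches groups that are not quasi-split.

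Jiang, Liu, Xu and Zhang \cite{JLXZ16} constructed the twisted descent from $\GL_{2n}\times\SO_2$ to $\SO_{2n+1}$ for cuspidal data. Yan \cite{Yan26} generalized it to $\GSpin$ groups and isobaric data, with applications to the Jacquet--Langlands correspondence and the Gan--Gross--Prasad conjecture. Our aim is a simpler proof of the main theorem of \cite{Yan26}.

\subsection{The descent theorem}
Let $F$ be a number field with adele ring $\A$, and fix a non-trivial character $\psi$ of $F\bs\A$. For an $F$-group $S$ put $[S]=S(F)\bs S(\A)$. Consider a quadratic space $V=V^+\oplus V_0\oplus V^-$ with bilinear form $(\cdot,\cdot)$. Here $V^\pm$ are totally isotropic with dual bases $e_{\pm1},\dots,e_{\pm2n}$, and $V_0=(V^+\oplus V^-)^\perp$ is an anisotropic plane with Gram matrix $\diag(1,\delta)$. Put
\[
H=\GSpin(V),\qquad V_k^\pm=\Span\{e_{\pm1},\dots,e_{\pm k}\},\qquad W_k=(V_k^+\oplus V_k^-)^\perp .
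\]
The stabilizer $P\subset H$ of $V^+$ has Levi subgroup $\GL_{2n}\times\GSpin(V_0)$.

Let $\tau=\tau_1\boxplus\cdots\boxplus\tau_r$ be an isobaric representation of $\GL_{2n}(\A)$, with the $\tau_i$ unitary, cuspidal and distinct. Let $\omega$ be a Hecke character (unitary, as usual), and let $\sigma$ be an automorphic character of $\GSpin(V_0)(\A)$ whose restriction to $\A^\times$ is $\omega$. We assume that
\begin{equation}\label{eq-hyp}
\text{each } L(s,\tau_i,\wedge^2\otimes\omega^{-1})\text{ has a pole at }s=1,\qquad L(\tfrac12,\sigma\times\tau\otimes\omega^{-1})\neq0 .
\end{equation}
The Eisenstein series attached to $\Ind_P^H(\tau|\det|^s\otimes\sigma)$ then has a pole of order $r$ at $s=\frac12$. Its leading coefficients, or equivalently its iterated residues, form the residual representation $\CE=\CE_{\tau\otimes\sigma}$; see Section~\ref{sec-residual}.

Let $N_\ell$ be the unipotent radical of the stabilizer of the flag $V_1^+\subset\cdots\subset V_\ell^+$. For any $\xi\in W_\ell$ define a homomorphism $\chi_{\ell,\xi}:N_\ell\to\mathbb G_a$ by
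\[
\chi_{\ell,\xi}(u)=\sum_{i=1}^{\ell-1}(ue_{i+1},e_{-i})+(u\xi,e_{-\ell}),
\]
and set $\psi_{\ell,\xi}=\psi\circ\chi_{\ell,\xi}$. For a smooth function $f$ on $[H]$ put
\[
f^{\ell,\xi}(h)=\int_{[N_\ell]}f(uh)\psi_{\ell,\xi}^{-1}(u)\,du ,
\]
so that $f^{0,\xi}=f$. When $\xi$ is anisotropic, this is a \emph{Bessel coefficient of depth $\ell$}. For $\ell<2n$ and $\alpha\in F^\times$ take $\xi=w_\alpha:=e_{2n}-\frac\alpha2e_{-2n}$; for $\ell=2n$ take any non-zero $\xi\in V_0$. The twisted descent $\TD_{\psi_{\ell,\alpha}}(\CE)$ consists of the restrictions of the functions $f^{\ell,\xi}$, $f\in\CE$, to the adelic points of $\GSpin^{\delta,\alpha}_{4n+1-2\ell}=\GSpin(\xi^\perp\cap W_\ell)$. We abbreviate $\CD_\alpha=\TD_{\psi_{n,\alpha}}(\CE)$.

\begin{theorem}[{\cite[Theorem 1.1]{Yan26}}]\label{thm-main}
Assume \eqref{eq-hyp}.
\begin{enumerate}
\item If $n<\ell\le2n$, then $\TD_{\psi_{\ell,\alpha}}(\CE)=0$.
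\item Each $\CD_\alpha$ is a cuspidal automorphic representation of $\GSpin_{2n+1}^{\delta,\alpha}(\A)$.
\item At least one $\CD_\alpha$ is non-zero. A non-zero $\CD_\alpha$ is a direct sum of irreducible cuspidal representations, any two of which are nearly equivalent but not isomorphic.
\item If $\pi$ is an irreducible summand of $\CD_\alpha$, then for almost all $v$ the Satake parameter of $\pi_v$ transfers to that of $\tau_v$.
\item Each such $\pi$ has a non-zero Fourier coefficient attached to $[2n-1,1^2]$.
\item $\CE$ has a non-zero Fourier coefficient attached to $[2n+1,2n-1,1^2]$.
\end{enumerate}
\end{theorem}

We work with smooth automorphic forms, so $\CE$ is stable under $H(\A)$. The $K$-finite vectors are dense and Fourier coefficients are continuous, so this convention does not affect any vanishing statement. Direct sums are taken in $L^2$, as in \cite{JLXZ16}.

\subsection{The proof and its relation to earlier work}
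For (1) and (4) we follow \cite{GRS11} in placing an unramified component of $\CE$ in a degenerate principal series. In \cite[\S4]{Yan26} its twisted Jacquet modules are obtained from a general Leibniz rule, which needs two layers of double cosets and Bernstein--Zelevinsky derivatives. We extend the Bessel character to a nilpotent operator $A$, in the spirit of \cite{MW87}, and look at the vectors $e_1,Ae_1,A^2e_1,\dots$. They show that no orbit contributes for $\ell>n$, and that one orbit contributes for $\ell=n$.

For (2), (3) and (6) we use a single identity, Lemma~\ref{lem-row}, with different gradings of $V$. It replaces the chains of root exchanges in \cite[\S\S5--6]{Yan26} and the theorems on wave-front sets quoted there. The lemma is a form of root exchange \cite[\S7.1]{GRS11}, phrased in the language of gradings of \cite{MW87,GGS17}, and we prove it directly. The outline of the cuspidality proof is the tower property of \cite[Chapter 7]{GRS11}. The idea of proving non-vanishing by playing a torus against a Weyl element comes from \cite[\S5]{GJR05} and \cite[Proposition 3.3]{JLXZ16}. In our version the Weyl element interchanges two gradings, and the contradiction comes from counting roots. Deducing (6) from (5) is also the route of \cite{JLXZ16}.

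For (5), Yan quotes the unfolding in \cite{Yan25a} of a Rankin--Selberg integral of the type introduced in \cite{GPSR97,JZ14}. We use the same integral, but a dimension count makes it unnecessary to classify the orbits.

We use no lemma of \cite{Yan26} and no earlier descent theorem. Apart from standard facts on Eisenstein series, $L$-functions of $\GL_m$ and $p$-adic groups, the only input is the local uniqueness of Bessel models, from the preprint \cite{Yan25b}. As in \cite{Yan26}, it serves to show that the summands in (3) are non-isomorphic, and we need it nowhere else.

\begin{remark}
Two steps of \cite{Yan26} appear to need a supplement, which the proof below provides. In \S4.3 there, the constant terms of $\CE$ along maximal parabolic subgroups other than $P$ are taken to vanish, and this requires $r=1$. In \S6.2, part (6) is obtained by passing to the special expansion of $[(2n)^2,1^2]$, but in type $D$ this partition is already special.
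\end{remark}

Sections~\ref{sec-groups} and~\ref{sec-residual} contain preliminaries. Part (1) is proved in Section~\ref{sec-local} and part (2) in Section~\ref{sec-cusp}. Section~\ref{sec-nonvanishing} treats the non-vanishing assertions in (3), (5) and (6). Section~\ref{sec-transfer} gives (4) and the rest of (3).

\section{$\GSpin$ groups and Bessel characters}\label{sec-groups}

\subsection{The groups}
The group $H$ acts on $V$ through a central extension $1\to Z\to H\to\SO(V)\to1$ with $Z=\GL_1$. The projection is surjective on points over any field. Unipotent subgroups lift uniquely, and we identify them with their lifts. Write $U_q$ for the unipotent radical of the stabilizer of $V_q^+$, with $U_0=1$, and $f^{U_q}$ for the constant term along it.

For dual isotropic subspaces $X,X^*$ there is a canonical lifting of $\GL(X)$ to $\GSpin(X\oplus X^*)$, compatible with conjugation and direct sums \cite[Proposition 4.8]{Shi04}. It gives the usual product decomposition of Levi subgroups. If $Z$ acts by $\omega$, interchanging $X$ and $X^*$ replaces a representation $\rho$ of $\GL(X)$ by $\tilde\rho\otimes\omega$. The unramified constituent of the principal series $\Ind(\mu_1\otimes\cdots\otimes\mu_n\otimes\omega_v)$ of the split group $\GSpin_{2n+1}(F_v)$ transfers to the unramified representation of $\GL_{2n}(F_v)$ with parameters
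\begin{equation}\label{eq-satake}
\mu_1,\dots,\mu_n,\ \omega_v\mu_n^{-1},\dots,\omega_v\mu_1^{-1};
\end{equation}
see \cite{AS06}. The symbol $\Ind$ always denotes normalized induction.

\subsection{Characters as operators}
Identify $\wedge^2V$ with $\so(V)$ by $(x\wedge y)z=(y,z)x-(x,z)y$. The trace form $\langle A,B\rangle=\frac12\tr(AB)$ satisfies $\langle A,x\wedge y\rangle=(Ax,y)$. Put $\psi_A(\exp B)=\psi(\langle A,B\rangle)$ for nilpotent $B$.

Given $\ell$ and $\xi\in W_\ell$, we always write $c_i=e_i$ for $1\le i\le\ell$ and $c_{\ell+1}=\xi$. Then
\begin{equation}\label{eq-chi}
\Lie N_\ell=\bigoplus_{i=1}^\ell e_i\wedge W_i,\qquad \chi_{\ell,\xi}(\exp(e_i\wedge x))=(c_{i+1},x)\quad(x\in W_i).
\end{equation}
The following lemma holds over $F$ and over its completions.

\begin{lemma}\label{lem-extend}
Let $S\subset\SO(V)$ be an algebraic subgroup such that $\chi_{\ell,\xi}$ is trivial on $N_\ell\cap S$. Then there is $A\in(\Lie S)^\perp$ with $Ac_i\in c_{i+1}+V_i^+$ for $1\le i\le\ell$.
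\end{lemma}

\begin{proof}
The differential of $\chi_{\ell,\xi}$ extends to a linear form $\langle A,\cdot\rangle$ on $\so(V)$ that vanishes on $\Lie S$. By \eqref{eq-chi}, $Ae_i-c_{i+1}$ is orthogonal to $W_i$. It is also orthogonal to $V_i^+$, because $(Ae_i,e_i)=0$ and $(Ae_i,e_j)=-(Ae_j,e_i)=-(e_{j+1},e_i)=0$ for $j<i$. Hence it lies in $V_i^+$.
\end{proof}

Let $A\in\so(V)$ be nilpotent, and let $h$ be the semisimple member of an $\mathfrak{sl}_2$-triple containing $A$, with $[h,A]=-2A$. The eigenspaces of $\operatorname{ad}h$ with eigenvalue at least $2$ span the Lie algebra of a unipotent group $L$. Integration over $[L]$ against $\psi_A^{-1}$ is called a \emph{Fourier coefficient attached to} the Jordan type of $A$.

For anisotropic $\xi$, continue the sequence $c_i$ by
\[
c_{\ell+1+j}=(-1)^j(\xi,\xi)\,e_{-(\ell+1-j)}\quad(1\le j\le\ell),\qquad c_{2\ell+2}=0,
\]
and let $C$ be its span. Define $A_{\ell,\xi}\in\so(V)$ to be zero on $C^\perp$ and to send $c_i$ to $c_{i+1}$. For this operator we may take $hc_i=2(\ell+1-i)c_i$ and $h|_{C^\perp}=0$. Then $(L,\psi_A)=(N_\ell,\psi_{\ell,\xi})$, so a Bessel coefficient of depth $\ell$ is attached to $[2\ell+1,1,\dots,1]$. All this notation applies to any quadratic space with a chosen partial hyperbolic basis.

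Once $\alpha$ is fixed, we write
\[
w=w_\alpha,\qquad W=w^\perp\cap W_n,\qquad G=\GSpin(W),\qquad R=N_n\rtimes G .
\]

\section{The residual representations and their constant terms}\label{sec-residual}

We record what is needed from the theory of Eisenstein series; compare \cite[Chapter 2]{GRS11}. The poles in \eqref{eq-hyp} imply that $\tau_i$ has even degree $2n_i$ and central character $\omega^{n_i}$ \cite[\S\S8--9]{JS90}, and that $\tilde\tau_i\otimes\omega\cong\tau_i$ \cite{JS81,Sha97}. The local components of $\tau$ are unitary and generic, so their exponents lie in $(-\frac12,\frac12)$. In particular \eqref{eq-hyp} is unchanged on passing to partial $L$-functions.

For non-empty $I\subset\{1,\dots,r\}$ put $n_I=\sum_{i\in I}n_i$. The pair $(\boxplus_{i\in I}\tau_i,\sigma)$ again satisfies \eqref{eq-hyp}. Let $\CE_I$ be its residual representation, on $\GSpin(W_{2n-2n_I})$. Let $D(t)\in H$ be the lift of the scalar $t\in\GL(V^+)$.

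\begin{proposition}\label{prop-residual}
\leavevmode
\begin{enumerate}
\item[(a)] $\CE$ is an irreducible quotient of $\Ind_P^H(\tau|\det|^{1/2}\otimes\sigma)$.
\item[(b)] For $f\in\CE$ and $0\le q<2n$, the restriction of $f^{U_q}$ to $\GSpin(W_q)(\A)$ lies in the sum of the $\CE_I$ with $2n_I=2n-q$.
\item[(c)] We have $f^{2n,0}\ne0$ for some $f\in\CE$, and for all $f\in\CE$ and $t\in\A^\times$,
\[
f^{2n,0}(D(t)h)=\omega(t)^n|t|^{2n^2}f^{2n,0}(h).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E(\phi,\bfs)$ be the Eisenstein series with cuspidal datum $\bigotimes_i\tau_i|\det|^{s_i}\otimes\sigma$. Put $\bfs_0=(\frac12,\dots,\frac12)$, $\Delta_I=\prod_{i\in I}(s_i-\frac12)$ and $\Delta=\Delta_{\{1,\dots,r\}}$. The intertwining operators $M(\nu,\bfs)$ are indexed by the signed permutations $\nu$ of the $r$ blocks. Let $J$ be the set of blocks whose sign $\nu$ changes. Then $M(\nu,\bfs)$ is a product of rank one operators with distinct arguments among $s_i\pm s_j$ $(i<j)$ and $s_i$ $(i\in J)$.

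A rank one operator with unitary cuspidal datum is holomorphic at $0$. At a positive real point it has at most a simple pole, and none unless the reflection fixes the datum \cite[IV.3.11--12]{MW95}. The $\tau_i$ are distinct and fixed by sign changes, so $\Delta_JM(\nu,\bfs)$ is holomorphic at $\bfs_0$. The singularities of $E$ are those of its cuspidal constant terms \cite[IV.1.9]{MW95}, so $\Delta E$ is holomorphic at $\bfs_0$. Restricting to $s_1=\cdots=s_r$ identifies $\CE$ with the space of values $(\Delta E)(\phi,\bfs_0)$.

By \cite[II.1.7]{MW95}, for $0\le q\le 2n$,
\[
E(\phi,\bfs)^{U_q}=\sum_\nu\bigl(E^{\GL_q}\otimes E^{\GSpin(W_q)}\bigr)(M(\nu,\bfs)\phi,\nu\bfs).
\]
Each $\nu$ here leaves a set $I$ of blocks in $\GSpin(W_q)$, with their order and signs, and moves the others to $\GL_q$. The series $E^{\GL_q}$ is evaluated near a point $(\frac12,\dots,\frac12,-\frac12,\dots,-\frac12)$ of the closed positive chamber, where it is holomorphic by the same rank one facts. The factors $\Delta_IE^{\GSpin(W_q)}$ and $(\Delta/\Delta_I)M(\nu,\bfs)$ are also holomorphic at $\bfs_0$. This gives (b).

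For $q=2n$, only the $\nu$ that changes every sign survives at $\bfs_0$. Thus $f^{U_{2n}}$ lies in $\Ind_P^H(\tau|\det|^{-1/2}\otimes\sigma)$. Since $\delta_P^{1/2}(D(t))=|t|^{2n^2+n}$, the formula in (c) follows. On the diagonal $s_i=s$, the operator $M(\nu,\bfs)$ is the product of finitely many local operators and of
\[
\frac{L^S(s,\sigma\times\tau\otimes\omega^{-1})\,L^S(2s,\tau,\wedge^2\otimes\omega^{-1})}{L^S(s+1,\sigma\times\tau\otimes\omega^{-1})\,L^S(2s+1,\tau,\wedge^2\otimes\omega^{-1})}.
\]
At $s=\frac12$ the local induced representations are standard modules, by the bound on exponents, so the local operators converge and are non-zero. The ratio has a pole of order $r$, by \eqref{eq-hyp} and the non-vanishing of $L^S(1,\tau_i\times\tilde\tau_j)$ \cite{Sha81}. Hence $f^{U_{2n}}\neq0$ for some $f$. An isobaric sum of distinct unitary cuspidal representations is globally generic, so (c) follows.

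Finally, all cuspidal exponents of $\CE$ equal $-\bfs_0$. By Langlands' criterion \cite[I.4.11]{MW95}, $\CE$ is square-integrable modulo $Z(\A)$, hence semisimple. It is a non-zero quotient of a tensor product of standard modules, so it is their Langlands quotient. This proves (a).
\end{proof}

\section{Twisted Jacquet modules and the vanishing property}\label{sec-local}

We begin over $F_v$, for a finite place $v$. Let $J_{\ell,\xi}$ be the exact functor of $(N_\ell,\psi_{\ell,\xi})$-coinvariants. Let $Q\subset H$ stabilize $V_2^+\subset V_4^+\subset\cdots\subset V_{2n}^+$; its Levi subgroup is $\GL_2^n\times\GSpin(V_0)$. For characters $\mu_i$ of $F_v^\times$, and a character $\sigma'$ of $\GSpin(V_0)$ extending $\omega_v$, put
\[
\CI=\Ind_Q^H\bigl((\mu_1\circ\det)\otimes\cdots\otimes(\mu_n\circ\det)\otimes\sigma'\bigr).
\]

\begin{proposition}\label{prop-local}
\leavevmode
\begin{enumerate}
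\item[(a)] If $\ell>n$ and $\xi\in W_\ell$ is anisotropic, then $J_{\ell,\xi}(\CI)=0$.
\item[(b)] If $G$ is split, with Borel subgroup $B$, then $J_{n,w}(\CI)\cong\Ind_B^G(\mu_1\otimes\cdots\otimes\mu_n\otimes\omega_v)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The space $Q\bs H$ consists of the flags $X=(X_j)_{0\le j\le2n+1}$ with $\dim X_j=2j$ and $X_j^\perp=X_{2n+1-j}$, and $\CI$ is the space of smooth sections of a line bundle on it. Let $Q_X$ be the stabilizer of $X$. Call $X$ \emph{relevant} if $\chi_{\ell,\xi}$ is trivial on $N_X=N_\ell\cap Q_X$. Since $N_X$ acts trivially on the fibre at $X$, the $N_\ell$-orbit of an irrelevant flag carries no $\psi_{\ell,\xi}$-equivariant distribution. By the localization theorem \cite[6.9 and 6.15]{BZ76}, $J_{\ell,\xi}$ therefore kills the compactly supported sections over any locally closed $N_\ell$-stable set of irrelevant flags.

Let $X$ be relevant. Lemma~\ref{lem-extend} gives an element $A$ of the nilradical of $\Lie Q_X$, so that $AX_j\subset X_{j-1}$ and $A^{2n+1}=0$, for which
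\[
a_i:=A^{i-1}e_1\in c_i+V_{i-1}^+\qquad(1\le i\le\ell+1).
\]
Then $(A^{2\ell}e_1,e_1)=(-1)^\ell(\xi,\xi)\ne0$, so $\ell\le n$. This proves (a).

Now let $\ell=n$ and $\xi=w$. We have $(a_{i+1},a_j)=-(a_i,a_{j+1})$. It follows that $(a_i,a_j)$ vanishes for $i+j<2n+2$, because $a_1,\dots,a_n$ are orthogonal to $a_1,\dots,a_{n+1}$, and for $i+j>2n+2$, because $A^{2n+1}=0$. Moreover $(a_{n+1-j},a_{n+1+j})=(-1)^j(w,w)$. Thus $a_1,\dots,a_{2n+1}$ and $c_1,\dots,c_{2n+1}$ have the same Gram matrix, and by Witt's theorem some $g\in H$ sends each $c_i$ to $a_i$. Since $gc_i\in c_i+V_{i-1}^+$ for $i\le n+1$, we have $g\in R$.

Replace $X$ by $g^{-1}X$. Then $c_i\in X_{2n+2-i}$, so $X_j$ contains the span $C_j$ of the last $j$ of the vectors $c_1,\dots,c_{2n+1}$. Taking orthogonal complements gives $X_j\subset C_j\oplus W$. Hence
\begin{equation}\label{eq-flag}
X_j=C_j\oplus\Span\{y_1,\dots,y_j\}
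\end{equation}
for a basis $y_1,\dots,y_{2n+1}$ of $W$ with anti-diagonal Gram matrix. The group $G$ permutes the flags \eqref{eq-flag} transitively.

Conversely, for the flag \eqref{eq-flag}, $\Lie N_X$ is spanned by the $e_i\wedge y_j$ with $j\le i\le n$, so $X$ is relevant. The relevant flags therefore form a single $R$-orbit. The stabilizer of $X$ in $R$ is $N_X\rtimes B$, where $B$ stabilizes the flag in $W$; indeed this flag is recovered from the images of the $X_j\cap(V_n^+)^\perp$, $j\le n$, in $(V_n^+)^\perp/V_n^+$. Integration over $N_X\bs N_n$ against $\psi_{n,w}^{-1}$ now identifies $J_{n,w}(\CI)$ with an unnormalized induction from $B$ to $G$. The inducing character is the action on the fibre at $X$, multiplied by $|\det\Ad|$ on $\Lie N_n/\Lie N_X$.

On $Z$ this character is $\omega_v$. Consider the lift of the element of $\GL(F_vy_j)$ given by $t$, where $j\le n$. It acts on $X_j/X_{j-1}$ with determinant $t$, hence on the fibre by $\mu_j(t)|t|^{2n-2j+3/2}$, the second factor being $\delta_{Q_X}^{1/2}$. In $\Lie N_n/\Lie N_X$ it multiplies the $j-1$ vectors $e_i\wedge y_j$ $(i<j)$ by $t$ and the $n$ vectors $e_i\wedge y_{2n+2-j}$ by $t^{-1}$, and fixes the other basis vectors. The product is $\mu_j(t)|t|^{n-j+1/2}=\mu_j(t)\delta_B^{1/2}(t)$. This proves (b).
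\end{proof}

\begin{lemma}\label{lem-unram}
For almost all $v$, the parameters of $\tau_v$ have the form \eqref{eq-satake}, and $\CE_v$ is a subquotient of $\CI$ for these $\mu_i$ and some $\sigma'$.
\end{lemma}

\begin{proof}
The parameters are stable under $\mu\mapsto\omega_v\mu^{-1}$. Their number is $2n$ and their product is $\omega_v^n$, so each of the two unramified square roots of $\omega_v$ occurs an even number of times. This gives \eqref{eq-satake}. Sign changes replace each $\omega_v\mu_i^{-1}|\cdot|^{1/2}$ by $\mu_i|\cdot|^{-1/2}$, and $\sigma_v$ by a character $\sigma'$ equal to $\sigma_v$ or its conjugate. Hence $\CI$ and $\Ind_P^H(\tau_v|\det|^{1/2}\otimes\sigma_v)$ have the same unramified constituent. By Proposition~\ref{prop-residual}(a) it is $\CE_v$.
\end{proof}

\begin{corollary}[Theorem~\ref{thm-main} (1)]\label{cor-vanishing}
If $\ell>n$, every Bessel coefficient of depth $\ell$ vanishes on $\CE$.
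\end{corollary}

\begin{proof}
Otherwise $J_{\ell,\xi}(\CE_v)\neq0$ for all finite $v$, contrary to Lemma~\ref{lem-unram} and Proposition~\ref{prop-local}(a).
\end{proof}

\section{Two Fourier expansions and cuspidality}\label{sec-cusp}

In the first two subsections $f$ is any smooth function on $[H]$.

\subsection{Expansion along rows}
Fix $\ell$ and a non-zero $\xi\in W_\ell$, possibly isotropic. Suppose that $V$ is graded by $\mathbb Q$, and that vectors of degrees $d,d'$ are orthogonal unless $d+d'=0$. Then $\so(V)=\wedge^2V$ is a graded Lie algebra. We assume that
\begin{itemize}
\item $e_{\pm1},\dots,e_{\pm\ell}$ and $\xi$ are homogeneous;
\item $\so(V)$ is zero in degree $\frac12$;
\item $A\in\so(V)$ has degree $-1$, and $Ac_i=c_{i+1}$ for $1\le i\le\ell$.
\end{itemize}
For $0\le k\le\ell$ let $L_k=\exp\so(W_k)_{>1/2}$, and let $M_k$ be the stabilizer of $c_{k+1}$ in $L_k$. Brackets in $\Lie L_0$ have degree greater than $1$, so $\psi_A$ is a character of $[L_0]$. Put
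\[
\CF_k(h)=\int_{[M_k]}f^{k,c_{k+1}}(mh)\psi_A^{-1}(m)\,dm .
\]

\begin{lemma}\label{lem-row}
Let $1\le k\le\ell$. Assume that $\deg c_{k+1}\ge0$, or that all Bessel coefficients of $f$ of depth $k$ vanish identically. Then
\begin{equation}\label{eq-row}
\CF_{k-1}(h)=\int_{M_k(\A)\bs L_k(\A)}\CF_k(uh)\psi_A^{-1}(u)\,du,
\end{equation}
with absolute convergence. Moreover, $\CF_{k-1}\equiv0$ if and only if $\CF_k\equiv0$.
\end{lemma}

\begin{proof}
Write $c=c_{k+1}$, $d=\deg c$, and $\rho(x)=\exp(e_k\wedge x)$ for $x\in W_k$. Fourier expansion on $[W_k]$ gives
\[
f^{k-1,e_k}(\rho(x)h)=\sum_{\eta\in W_k(F)}\psi((\eta,x))f^{k,\eta}(h),
\]
and the series converges absolutely and locally uniformly. We have $M_{k-1}=\rho((W_k)_{>-d-1/2})\rtimes L_k$ and $\psi_A(\rho(x))=\psi((c,x))$. Integration over the first factor leaves the terms with $\eta\in c+(W_k)_{\ge d+1/2}$. If $d\ge0$, all these $\eta$ satisfy $(\eta,\eta)=(c,c)$. If $d<0$, then $c$ is isotropic, and by assumption only isotropic $\eta$ contribute. In both cases
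\[
\CF_{k-1}(h)=\int_{[L_k]}\sum_{\eta\in\Xi}f^{k,\eta}(uh)\psi_A^{-1}(u)\,du,\qquad
\Xi=\{\eta\in c+(W_k)_{\ge d+1/2}:(\eta,\eta)=(c,c)\}.
\]

We claim that $L_k(F)$ acts transitively on $\Xi$. Let $\eta=c+x\in\Xi$ with $x\ne0$, and let $x_0$ be the component of $x$ of lowest degree $d'$. Then $(x_0,c)=0$. This is clear unless $d'=-d$; in that case $d'>0$, so $(x,x)=0$ and $2(x_0,c)=(\eta,\eta)-(c,c)=0$. Choose $c^*\in W_k$ of degree $-d$ with $(c,c^*)=1$. The operator $y=x_0\wedge c^*$ sends $c$ to $x_0$. Its degree $d'-d$ is at least $\frac12$, hence greater than $\frac12$. So $\exp(-y)\in L_k(F)$, and $\exp(-y)\eta-c$ involves only degrees greater than $d'$. The claim follows by iteration.

Since $f^{k,\gamma^{-1}c}(h)=f^{k,c}(\gamma h)$ for $\gamma\in L_k(F)$, the sum unfolds to give \eqref{eq-row}. Replacing $h$ by $\rho(x)h$ multiplies the integrand in \eqref{eq-row} by $\psi((u^{-1}c,x))$. Thus $x\mapsto\CF_{k-1}(\rho(x)h)$ is the Fourier transform of the finite measure $\CF_k(uh)\psi_A^{-1}(u)\,du$, transported to $W_k(\A)$ by the continuous injection $u\mapsto u^{-1}c$. If $\CF_{k-1}\equiv0$, this measure is zero, and so $\CF_k(h)=0$. The converse follows from \eqref{eq-row}.
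\end{proof}

\subsection{Expansion along columns}
The next lemma is the mirabolic expansion of Piatetski-Shapiro and Shalika \cite{Shk74}. It holds for any quadratic space in place of $V$. Let $\xi\in W_\ell$ be anisotropic. For $0\le p\le\ell$, let $N^{(p)}$ be the subgroup of $N_\ell$ that fixes $c_1,\dots,c_{p+1}$.

\begin{lemma}\label{lem-column}
Suppose that $\int_{[N^{(p)}]}f(uh)\psi_{\ell,\xi}^{-1}(u)\,du\not\equiv0$. Then, for some $0\le q\le p$ and some $h$, the function $g\mapsto f^{U_q}(gh)$ on $\GSpin(W_q)(\A)$ has a non-zero Bessel coefficient of depth $\ell-q$.
\end{lemma}

\begin{proof}
For $p=0$ we have $N^{(0)}=N_\ell$, and we take $q=0$. Let $p\ge1$. Then $N^{(p-1)}=U_p\rtimes N'$ with $N'=N_\ell\cap\GSpin(W_p)$. The map $\beta(u)=uc_{p+1}-c_{p+1}$ is a homomorphism from $N^{(p-1)}$ onto $V_p^+$ with kernel $N^{(p)}$. Let $\psi'$ be the character that is trivial on $U_p$ and equals $\psi_{\ell,\xi}$ on $N'$. The extensions of $\psi_{\ell,\xi}|_{N^{(p)}}$ to $[N^{(p-1)}]$ are the characters $\psi'(u)\psi((\beta(u),\lambda))$ with $\lambda\in V_p^-(F)$, and $f$ has a non-zero coefficient for one of them. If $\lambda=0$, take $q=p$. Otherwise conjugate by $\GL(V_p^+)(F)$ to make $\lambda=e_{-p}$. The character is then $\psi_{\ell,\xi}$, and we conclude by induction on $p$.
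\end{proof}

\subsection{Cuspidality of the descent}

\begin{proposition}[Theorem~\ref{thm-main} (2)]\label{prop-cusp}
For every $\alpha$, the functions in $\CD_\alpha$ are cuspidal.
\end{proposition}

\begin{proof}
Write $W=Y\oplus W'\oplus Y^*$, with $Y,Y^*$ dual isotropic subspaces of dimension $p\ge1$ and $W'$ orthogonal to both. Suppose that, for some $f\in\CE$, the constant term of $f^{n,w}$ along the parabolic subgroup of $G$ stabilizing $Y$ is non-zero. Apply Lemma~\ref{lem-row} with $\ell=n$, $\xi=w$, $A=A_{n,w}$ and
\[
\deg c_i=n+1-i,\qquad\deg Y=-\deg Y^*=n+1,\qquad\deg W'=0 .
\]
The given constant term is $\CF_n$. Since $\deg c_{k+1}\ge0$ for $k\le n$, we obtain $\CF_0\not\equiv0$.

A basis of $Y$, followed by $e_1,\dots,e_n$ and $w$, defines a Bessel character of depth $n+p$, which is $H(F)$-conjugate to a standard one. Its group $N^{(p)}$ is $M_0$, and its restriction to $M_0$ is $\psi_A$. By Lemma~\ref{lem-column} and Proposition~\ref{prop-residual}(b), there are $q\le p$ and $I$ with $n_I=n-q/2$ such that $\CE_I$ has a non-zero Bessel coefficient of depth $n+p-q$. But $n+p-q>n_I$, which contradicts Corollary~\ref{cor-vanishing} for $\CE_I$.
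\end{proof}

The functions in $\CD_\alpha$ have uniform moderate growth and transform under $Z(\A)$ by $\omega$. Being cuspidal, they decrease rapidly modulo $Z(\A)$ \cite[\S I.2]{MW95}. So the closure of $\CD_\alpha$ in $L^2_{\mathrm{cusp}}([G],\omega)$ is a Hilbert sum of irreducible cuspidal representations. By a summand of $\CD_\alpha$ we mean any irreducible subrepresentation of this closure.

\section{Non-vanishing of the descent and of its Fourier coefficients}\label{sec-nonvanishing}

\subsection{The descent}

\begin{proposition}[Theorem~\ref{thm-main} (3), first assertion]\label{prop-nonzero}
We have $\CD_\alpha\ne0$ for some $\alpha\in F^\times$.
\end{proposition}

\begin{proof}
Suppose not. By Witt's theorem, every anisotropic vector of $W_n$ is conjugate to some $w_\alpha$. Together with Corollary~\ref{cor-vanishing}, this shows that all Bessel coefficients of depth at least $n$ vanish on $\CE$. Choose $f\in\CE$ with $f^{2n,0}\ne0$, by Proposition~\ref{prop-residual}(c).

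Take $\ell=2n-1$ and $\xi=e_{2n}$. Define $A$ by $Ae_i=e_{i+1}$ and $Ae_{-(i+1)}=-e_{-i}$ for $1\le i<2n$, and by $A=0$ on $e_{2n}$, $e_{-1}$ and $V_0$. For each sign of $\epsilon=\pm\frac16$, grade $V$ by
\[
\deg e_i=-\deg e_{-i}=n+\tfrac12+\epsilon-i\quad(1\le i\le 2n),\qquad\deg V_0=0 .
\]
The degrees in $\so(V)$ are congruent to $0$ or $\pm\frac13$ modulo $1$, so $\frac12$ does not occur. Write $\CF_k^\pm$ for the resulting functions. Lemma~\ref{lem-row} applies at every step: for $k<n$ we have $\deg e_{k+1}>0$, and for $k\ge n$ the Bessel coefficients vanish. The group $M_{2n-1}$ is trivial and $V_0$ is anisotropic, so
\[
\CF^\pm_{2n-1}=f^{2n-1,e_{2n}}=\sum_{\eta\in V_0(F)}f^{2n,\eta}=f^{2n,0}.
\]
Hence $\CF_0^\pm\not\equiv0$.

The element $D(t)$ commutes with $A$ and normalizes $L_k$ and $M_k$. By \eqref{eq-row}, passing from $\CF_k$ to $\CF_{k-1}$ multiplies the eigenvalue of left translation by $D(t)$ by $|\det\Ad D(t)|$ on $\Lie L_k/\Lie M_k$. With $i=k+1$, this quotient is $(e_{-i}\wedge W_i)_{>1/2}$. As $k$ varies, we obtain
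\begin{itemize}
\item the $n(n-1)$ lines spanned by $e_{-i}\wedge e_{-j}$ with $i<j$ and $i+j\ge2n+2$, on which $D(t)$ acts by $t^{-2}$;
\item the planes $e_{-i}\wedge V_0$ with $i>n+1+\epsilon$, on which it acts by $t^{-1}$. There are $n-1$ of them if $\epsilon>0$, and $n$ if $\epsilon<0$.
\end{itemize}
Starting from the exponent $2n^2$ of Proposition~\ref{prop-residual}(c), we find
\begin{equation}\label{eq-exponents}
|\CF_0^+(D(t)h)|=|t|^2\,|\CF_0^+(h)|,\qquad|\CF_0^-(D(t)h)|=|\CF_0^-(h)|.
\end{equation}

Now let $\gamma\in H(F)$ act trivially on $V_0$ and by $\gamma e_{\pm i}=(-1)^ie_{\mp(2n+1-i)}$. It commutes with $A$, interchanges the two gradings, and conjugates $D(t)$ into $D(t^{-1})Z$. For either grading $M_0=L_0$, since no degree in $V$ exceeds $\deg e_1+\frac13$. Therefore $\CF_0^+(h)=\CF_0^-(\gamma h)$. As $\omega$ is unitary, the second identity in \eqref{eq-exponents} gives $|\CF_0^+(D(t)h)|=|\CF_0^+(h)|$. This contradicts the first.
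\end{proof}

\subsection{The Fourier coefficients}

\begin{proposition}[Theorem~\ref{thm-main} (5)]\label{prop-five}
Every summand $\pi$ of $\CD_\alpha$ has a non-zero Bessel coefficient of depth $n-1$.
\end{proposition}

\begin{proof}
Choose a cusp form $\varphi\in\pi$ that is not orthogonal to $\CD_\alpha$. Define $\Theta$ on $[R]$ by $\Theta(ug)=\psi_{n,w}^{-1}(u)\overline{\varphi(g)}$. The meromorphic function
\[
\bfs\longmapsto\int_{Z(\A)R(F)\bs R(\A)}E(\phi,\bfs)(x)\,\Theta(x)\,dx
\]
has a non-zero iterated residue at $\bfs_0$ for some $K$-finite $\phi$. Hence it is non-zero at some $\bfs$ in the cone of absolute convergence.

At such a point, group the terms of the series by their cosets in $P(F)\bs H(F)$. This gives $E=\sum_X\Phi_X$, where $X$ runs over the isotropic $F$-subspaces of $V$ of dimension $2n$. We have $\Phi_{\gamma X}(\gamma h)=\Phi_X(h)$ for $\gamma\in H(F)$, and $\Phi_X$ is left invariant under the adelic points of $U_X=\exp(X\wedge X^\perp)$. Since $\sum|\Phi_X|$ has moderate growth \cite[II.1.5]{MW95} and $\varphi$ decreases rapidly, we may unfold. For some $X$, with stabilizer $R_X$ in $R$, we get
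\[
\int_{Z(\A)R_X(F)\bs R(\A)}\Phi_X(x)\,\Theta(x)\,dx\neq0 .
\]
The group $R\cap U_X$ is normal in $R_X$, so this integral factors through the average of $\Theta$ over $[R\cap U_X]$. Consequently
\begin{equation}\label{eq-average}
\int_{[T]}\Theta(ux)\,du\not\equiv0\qquad\text{for every $F$-subgroup }T\subset R\cap U_X .
\end{equation}

First take $T=N_n\cap U_X$. Then $\chi_{n,w}$ is trivial on $T$, and Lemma~\ref{lem-extend} gives $A\in(\Lie U_X)^\perp$, which means that $AX\subset X$. If $0\ne x\in V_n^+$, some $A^jx$ lies in $F^\times w+V_n^+$ and is anisotropic. Hence $X\cap V_n^+=0$. Since $X^\perp/X$ is anisotropic, also $X^\perp\cap V_n^+=0$.

Next put $V'=V_n^+\oplus W$, a subspace of codimension $n+1$ in $V$. The projection $V'\to W$ preserves the form and is injective on $X^\perp\cap V'$. Let $Y$ and $Y'$ be the images of $X\cap V'$ and $X^\perp\cap V'$. With orthogonal complements now taken in $W$, we have
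\[
Y\subset Y'\subset Y^\perp,\qquad\dim Y\ge n-1,\qquad\dim Y'\ge n+1,
\]
and $Y'/Y$ embeds in the anisotropic plane $X^\perp/X$. By \eqref{eq-chi}, $V_n^+\wedge V'$ lies in $\Lie N_n$ and is killed by $\chi_{n,w}$. So we may take $T=\exp((X\cap V')\wedge(X^\perp\cap V'))$ in \eqref{eq-average}, and we find that the average of $\varphi$ over $[\exp(Y\wedge Y')]$ is not identically zero.

If $\dim Y=n$, then $Y'=Y^\perp$, and this average is a constant term of the cusp form $\varphi$, which is impossible. Thus $\dim Y=n-1$ and $Y'/Y$ is an anisotropic plane. It follows that $Y'=Y^\perp\cap\xi^\perp$ for an anisotropic $\xi\in Y^\perp$. Then $\exp(Y\wedge Y')$ is the group $N^{(n-1)}$ for the Bessel character of depth $n-1$ of $G$ defined by a basis of $Y$ and by $\xi$. Apply Lemma~\ref{lem-column} to $\varphi$. Cuspidality forces $q=0$, which is the assertion.
\end{proof}

\begin{proposition}[Theorem~\ref{thm-main} (6)]
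Some Fourier coefficient attached to the partition $[2n+1,2n-1,1^2]$ is non-zero on $\CE$.
\end{proposition}

\begin{proof}
By Propositions~\ref{prop-nonzero} and~\ref{prop-five}, a Bessel coefficient of depth $n-1$ is non-zero on a summand of some $\CD_\alpha$. It is then non-zero on some $f^{n,w}$ with $f\in\CE$, because it is a continuous map from $L^2$ to $L^1_{\mathrm{loc}}$. Let $c'_1,\dots,c'_{2n-1}\in W$ and $A'\in\so(W)$ be the vectors and the operator attached to this coefficient in Section~\ref{sec-groups}. Put $A=A_{n,w}+A'$, and grade $V$ by
\[
\deg c_i=n+1-i,\qquad\deg c'_i=n-i,
\]
with the plane orthogonal to all these vectors in degree $0$. Apply Lemma~\ref{lem-row} with $\ell=n$ and $\xi=w$. The function $\CF_n$ is the given coefficient of $f^{n,w}$, so $\CF_0\not\equiv0$. The Jordan type of $A$ is $[2n+1,2n-1,1^2]$, twice the grading operator belongs to an $\mathfrak{sl}_2$-triple with $A$, and $M_0=L_0$ because $e_1$ has the highest degree. So $\CF_0$ is a coefficient of the required kind.
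\end{proof}

\section{Functorial transfer and multiplicity one}\label{sec-transfer}

\begin{proposition}[Theorem~\ref{thm-main} (4) and the rest of (3)]
Every summand $\pi$ of $\CD_\alpha$ transfers weakly to $\tau$ and occurs in $\CD_\alpha$ only once.
\end{proposition}

\begin{proof}
The orthogonal projection of $f^{n,w}|_{G(\A)}$ to $\pi$ is a non-zero $G(\A)$-map from $\CE$ to $\pi$ that transforms under $N_n(\A)$ by $\psi_{n,w}$. Hence $\pi_v$ is a quotient of $J_{n,w}(\CE_v)$ for every finite $v$. For almost all $v$ the group $G$ is split, $\pi_v$ is unramified, and Lemma~\ref{lem-unram} applies. By exactness and Proposition~\ref{prop-local}(b), $\pi_v$ is then the unramified constituent of $\Ind_B^G(\mu_1\otimes\cdots\otimes\mu_n\otimes\omega_v)$. By \eqref{eq-satake} it transfers to $\tau_v$. In particular, all summands are nearly equivalent.

The uniqueness of Bessel models \cite[Theorem 1.1]{Yan25b} states that
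\[
\dim\Hom_{R(F_v)}(\Pi\otimes\Pi',\psi_{n,w})\le1
\]
for every place $v$ and all irreducible admissible representations $\Pi$ of $H(F_v)$ and $\Pi'$ of $G(F_v)$. At archimedean places one takes Casselman--Wallach representations and continuous forms. Since $\CE$ is irreducible, the corresponding space of global forms on $\CE\otimes\bar\pi$ has dimension at most one. An embedding $\iota$ of $\pi$ in the closure of $\CD_\alpha$ gives such a form, namely the $L^2$ product of $f^{n,w}$ with $\iota(\varphi)$, and this form determines $\iota$. So $\iota$ is unique up to a scalar.
\end{proof}

This completes the proof of Theorem~\ref{thm-main}.

\end{document}
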